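# Coupled channels and the partners of $X(3872)$: from three $\bar D_s^{(*)}D_s^{(*)}$ states to three flavor octets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partners of $X(3872)$ in the contact theory with SU(3) flavor symmetry and heavy quark spin symmetry, keeping all $S$-wave spin and flavor channels coupled. We prove that the predicted $[\bar D_s^*D_s^*]^{0^{++}}$, $[\bar D_s^*D_s]^{1^{+-}}$ and $[\bar D_s^*D_s^*]^{1^{+-}}$ states survive as poles when the strangeness-changing coupling obeys an explicit bound. Without that bound, we prove that a narrow $0^{++}$ pole below the $\bar D_sD_s$ threshold forces charged partners to exist. At zero width, and for any regulator, a $1^{+-}$ $\bar D^*D$ octet is bound more deeply than the $\bar D_sD_s$ state. In the cutoff-independent theory, any pole at the $\chi_{c0}(3930)$ mass with a width up to 24 MeV implies three octets. The $Z_c(3900)$ data disfavor the required charged bound state, so they constrain the molecular interpretation of $\chi_{c0}(3930)$.

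## I. Introduction

SU(3) flavor symmetry [SU(3)$_F$] and heavy quark spin symmetry (HQSS) reduce the leading $S$-wave interaction of a charmed and an anticharmed meson to four constants [1]. A few observed molecules therefore constrain many others. Meng, Wang and Zhu [2] used this to deduce the $[\bar D_s^*D_s^*]^{0^{++}}$, $[\bar D_s^*D_s]^{1^{+-}}$ and $[\bar D_s^*D_s^*]^{1^{+-}}$ bound states from two prerequisites:

- $X(3872)$ is a molecule at the $\bar D^{*0}D^0$ threshold.
- There is a $0^{++}$ $\bar D_sD_s$ bound state, as suggested by lattice QCD [3] and by $\chi_{c0}(3930)$ [4].

Their argument drops all transitions between channels whose thresholds differ by the spin or strangeness splittings. After the observation of $X(3960)$ [5], Ji *et al.* [6] obtained the complete multiplets in the same approximation, with $Z_c(3900)$ as a further input. They left open whether $\bar D_sD_s$ is bound or virtual.

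The dropped transitions matter. Spin transitions give the upper partners a width [7]. Bayar, Feijoo and Oset [8] found that the $\bar D_sD_s$ state disappears unless its coupling to $\bar DD$ is weakened. A four-channel $0^{++}$ fit [9] gave virtual-like $\bar D_sD_s$ and $\bar D_s^*D_s^*$ poles, although its couplings bind $\bar D_sD_s$ in isolation. A recent four-channel vector-exchange model, with a weakened transition, finds a $\bar D_sD_s$ state [10]. These flavor-coupled calculations use particular parameter sets. They do not establish what follows from the two prerequisites in general.

In this work we address that question analytically, with the isospin violation of $X(3872)$ as the only additional datum. Once the channels are coupled, the second prerequisite has two readings, both reported in Ref. [3]: binding in the one-channel approximation, and a narrow pole of the coupled amplitude. The first gives the three states of Ref. [2], under an explicit bound on the transition that was neglected there. The second gives new states with isospin or strangeness. It also constrains the $Z_c$ interaction, which was an independent input in Ref. [6].

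Section II sets up the equations. Section III treats the hidden-strange states and Sec. IV the charged ones. Section V compares the results with data and states their limits. All numerical results are hand evaluations of the formulas given.

## II. SU(3)$_F$ symmetry and HQSS with all channels coupled

We break the symmetries only in the thresholds and use a common reduced mass $\mu$. Each vector meson adds $\Delta=142$ MeV to the threshold, and each strange quark or antiquark adds 102 MeV. Isospin splitting is kept only for $X(3872)$. Energies are in MeV. Momenta are divided by $\sqrt{2\mu}\simeq44$ MeV$^{1/2}$.

The Hamiltonian is

$$
H=h+\mathcal M-U\,|g\rangle\langle g|,\qquad 
U=3w\,P_{\mathbf 1}+(d\,P_{\mathbf 8}+d'P_{\mathbf 1})\,P_{j=0}. \tag{1}
$$

Here $\mathcal M$ is the threshold matrix and $g$ is the regulator. The operators $P_{\mathbf 1}$ and $P_{\mathbf 8}$ project on the flavor singlet and octet, and $P_{j=0}$ projects on total light-quark spin zero. The operator $h$ contains the kinetic energy, the fourth contact constant, and any other spin- and flavor-blind force. We assume $h\ge0$, which means that there is no charged $1^{++}$ bound state.

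Write $\mathtt P$ and $\mathtt V$ for pseudoscalar and vector mesons. The weight of $j=0$ is $(\frac14,\frac34)$ in the $0^{++}$ channels $(\mathtt{PP},\mathtt{VV})$, and $(\frac12,\frac12)$ in the $1^{+-}$ channels $(\mathtt{PV},\mathtt{VV})$. It vanishes for $1^{++}$ [2].

All dependence on $h$ and $g$ enters through

$$
t(z)=\langle g|(h+z)^{-1}|g\rangle=\int_0^\infty\frac{d\rho(\omega)}{\omega+z},\qquad d\rho\ge0. \tag{2}
$$

Let $E_i$ be the threshold of channel $i$ and $t_i=t(E_i-E)$, continued to the second sheet for open channels. A pole at energy $E$ is a nonzero solution of

$$
\phi_i=t_is_i,\qquad s=U\phi, \tag{3}
$$

where $\phi_i=\langle g|\psi_i\rangle$.

An important special case has only contact forces and $g^2\propto1/(p^2+\Lambda^2)$. The free loop is then proportional to $1/(\Lambda+\sqrt{2\mu z})$, and the contact term in $h$ shifts $1/t$ by a constant. After normalizing $g$,

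$$
t(z)=\frac1{u+\sqrt z},\qquad \det(M-\kappa)=0,\qquad M=U-u, \tag{4}
$$

where $\kappa$ is diagonal with $\kappa_i=\pm\sqrt{E_i-E}$. The cutoff has disappeared. We call this the *cutoff-independent theory*. It coincides with the renormalized zero-range theory [11] that Ref. [2] applies to the two isospin channels of $X(3872)$.

In the $1^{++}$ sector, every entry of $U$ in the basis $(u\bar u,d\bar d,s\bar s)$ equals $w$. The thresholds lie 0, 8.2 and 208 MeV above $X(3872)$. The first prerequisite and the usual expression for the isospin ratio [1,12] give

$$
\frac1w=t(0)+t(8.2)+t(208),\qquad R_X=\frac{t(0)-t(8.2)}{t(0)+t(8.2)}. \tag{5}
$$

The data give $R_X=0.29\pm0.04$ [13], or $0.26\pm0.03$ in a dispersive analysis [14]. In the cutoff-independent theory we take $3\le u\le5$, which corresponds to $0.223\le R_X\le0.323$. Both $w$ and $v\equiv u-w$ increase with $u$, and

$$
1.21\le v\le2.36,\qquad 2w^2<14. \tag{6}
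$$

## III. The $\bar D_s^{(*)}D_s^{(*)}$ states in the coupled-channel formalism

In this section we use the cutoff-independent theory. Each of the isoscalar $0^{++}$ and $1^{+-}$ sectors has two non-strange channels ($n$) and two hidden-strange channels ($s$). The transition block $M_{ns}$ has the eigenvalues

$$
m_1=\sqrt2\,w,\qquad m_0=\sqrt2\,\bigl[w+(d'-d)/3\bigr] \tag{7}
$$

for $j=1$ and $j=0$. Reference [2] neglects both.

Let $\gamma$ be the one-channel binding momentum of $\bar D_sD_s$. The block $M_{ss}$ has the eigenvalues $-v$ for $j=1$ and $\gamma_0=4\gamma+3v$ for $j=0$. In the di-meson basis,

$$
M_{ss}=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad
\begin{array}{ll}
0^{++}:& a=\gamma,\quad b=3\gamma+2v,\\
1^{+-}:& a=b=2\gamma+v,\quad |c|=b+v .
\end{array} \tag{8}
$$

**Result 1.** *Suppose that the one-channel binding energy satisfies $2.4\le\gamma^2\le30$ MeV, and that $m_0^2\le23$ MeV. Then each of $[\bar D_s^*D_s^*]^{0^{++}}$, $[\bar D_s^*D_s]^{1^{+-}}$ and $[\bar D_s^*D_s^*]^{1^{+-}}$ is a pole of the fully coupled amplitude, on the sheet reached from the physical axis just below its threshold. The $[\bar D_s^*D_s]^{1^{+-}}$ pole lies below its threshold.*

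The range of $\gamma^2$ contains all the inputs of Ref. [2]. The bound on $m_0$ is about 210 MeV in momentum units, and it exceeds the value $m_1$ fixed by $X(3872)$.

### A. Counting the poles

Let $E_*$ be the threshold in question. For $\operatorname{Im}E<0$, the required sheet has $\kappa_i=-\sqrt{E_i-E}$ if $E_i<E_*$, and the positive root otherwise.

For the two $\bar D_s^*D_s^*$ states we count zeros in the whole lower half plane. For $\bar D_s^*D_s$ we use the quadrant $\operatorname{Re}E<E_*$. In both cases the boundary consists of the real half-line $E\le E_*$ and a second half-line $L$ starting at $E_*$. The line $L$ is real in the first case and vertical in the second.

Replace $M$ by $M+i\zeta$, with small $\zeta>0$. On the first half-line every $\operatorname{Im}\kappa_i\le0$. The matrix $M+i\zeta-\kappa$ then has a positive definite imaginary part and is invertible. It is also invertible at large $|E|$.

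Now scale $M_{ns}$ continuously to zero and, for the $\bar D_s^*D_s^*$ states, also $c$. We show below that $M-\kappa$ is invertible on $L$ throughout this deformation. By compactness this remains true for small $\zeta$. The argument principle then shows that the number of zeros in the region is constant.

At the end of the deformation, the closed channels are decoupled from the open ones. They have an ordinary bound state because $b>0$. The term $i\zeta$ moves this state into the lower half plane, since $d\kappa_i/dE<0$ in closed channels. Hence the full determinant has a zero in the region. Letting $\zeta\to0$ gives a zero in its closure and off $L$, as claimed.

It remains to exclude zeros on $L$. Write a null vector as $(n,x)$ and put $r=M_{sn}n$. On $L$ the non-strange channels have $\kappa=-ik$ with $\operatorname{Re}k\ge k_0$. Here $k_0=\sqrt{204}$ for $\bar D_s^*D_s^*$ and $k_0=\sqrt{62}$ for $\bar D_s^*D_s$. Multiplying the non-strange rows by $n^\dagger$ and taking the imaginary part gives

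$$
\operatorname{Im}x^\dagger r\ge k_0|n|^2\ge k_0|r|^2/23. \tag{9}
$$

Thus $x\ne0$, and $|r-i\tau x|\le\tau|x|$ for any $\tau\ge23/(2k_0)$. The hidden-strange rows then require

$$
\bigl|(M_{ss}+i\tau-\kappa_s)\,x\bigr|\le\tau|x|. \tag{10}
$$

### B. The two $\bar D_s^*D_s^*$ states

Take $\tau=1$ and $x=(p,q)$. On $L$ we have $\kappa_s=\operatorname{diag}(-ik_p,+ik_q)$, with $k_p>k_q\ge0$ and $k_p^2\ge\Delta$. The imaginary part of the hidden-strange rows, together with Eq. (9), gives $k_p|p|^2\le k_q|q|^2$. Hence $|p|<|q|$.

Multiply the two components in Eq. (10) by $-p^*$ and $q^*$, add, and take the real part. The terms with $c$ cancel, leaving

$$
(b-1)|q|^2\le(a+1)|p|^2. \tag{11}
$$

For $0^{++}$ this is impossible, because $b-1>a+1$.

For $1^{+-}$, the first component of Eq. (10) gives $|b+i(k_p+1)|\,|p|\le(|c|+\sqrt2)|q|$. With Eqs. (6) and (11), this requires

$$
\frac{b-1}{b+1}\le\frac{(b+3.8)^2}{b^2+166},
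\quad\text{that is,}\quad
9.6\,b^2-143.96\,b+180.44\ge0. \tag{12}
$$

Our assumptions give $4.3\le b\le13.4$. The quadratic is negative at both ends of this interval, so Eq. (12) fails throughout it.

### C. The $\bar D_s^*D_s$ state

Take $\tau=1.5$. On $L$ we have $\kappa_s=\operatorname{diag}(\sqrt{i\eta},\sqrt{\Delta+i\eta})$ with $\eta\ge0$. In the basis $j=0,1$, both diagonal entries of $\kappa_s$ equal $\bar\kappa=Re^{i\vartheta}$, the mean of the two roots. The off-diagonal entry is $\Delta/(4\bar\kappa)$, up to a sign. We have

$$
0\le\vartheta<\frac\pi4,\qquad R\ge\frac{\sqrt\Delta}2,\qquad \operatorname{Re}\bar\kappa-\operatorname{Im}\bar\kappa\le\frac{\sqrt\Delta}2<5.96 .
$$

Put $\chi=2\vartheta-\pi/4$. Multiply the two components in Eq. (10) by $e^{i\pi/4}x_0^*$ and $-e^{i\chi}x_1^*$, add, and take the real part. The off-diagonal terms cancel, and we obtain $\lambda_0|x_0|^2+\lambda_1|x_1|^2\le\tau|x|^2$, where

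$$
\lambda_0=\frac{\gamma_0-\tau-\operatorname{Re}\bar\kappa+\operatorname{Im}\bar\kappa}{\sqrt2},\qquad
\lambda_1=v\cos\chi+\tau\sin\chi+R\cos\Bigl(3\vartheta-\frac\pi4\Bigr). \tag{13}
$$

Since $\gamma_0>9.8$, we have $\lambda_0>1.65$. For $\vartheta\le\pi/6$, we have $\lambda_1\ge(R-\tau)/\sqrt2>3$. For $\vartheta>\pi/6$, the last term of $\lambda_1$ is nonnegative and $\pi/12<\chi<\pi/4$. The sum of the other two terms is concave there and exceeds 1.55 at both ends.

Both coefficients therefore exceed $\tau$, a contradiction. The estimates used only upper bounds on the scaled couplings, so they hold throughout the deformation. This proves Result 1.

## IV. Charged partners of a narrow $\bar D_sD_s$ state

We now drop the conditions on $\gamma$ and $m_0$. Instead we assume that the coupled isoscalar $0^{++}$ amplitude has a pole at $E=2m_{D_s}-z$, with $z=B+i\Gamma/2$, on the sheet where only $\bar DD$ is open.

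### A. An exact relation for any regulator

Number the channels $\bar DD$, $\bar D_sD_s$, $\bar D^*D^*$, $\bar D_s^*D_s^*$ from 1 to 4. Then $t_1,\dots,t_4$ have the arguments $z-204$, $z$, $z+80$ and $z+284$.

Divide $s_i$ and $\phi_i$ by $\sqrt2$ in the non-strange channels, and by $-\sqrt3$ in the $\mathtt{VV}$ channels. Equation (3) becomes

$$
\begin{aligned}
s_1&=w(2\phi_1+\phi_2)+J-\sigma/3, & s_2&=s_1+\sigma,\\
s_3&=w(2\phi_3+\phi_4)+J-\sigma/3, & s_4&=s_3+\sigma,
\end{aligned} \tag{14}
$$

where the octet and singlet $j=0$ sources are

$$
4\sigma=d\,[\phi_2-\phi_1+3(\phi_4-\phi_3)],\qquad
12J=d'\,[2\phi_1+\phi_2+3(2\phi_3+\phi_4)]. \tag{15}
$$

Define $A_P=1/w-2t_1-t_2$ and $A_V=1/w-2t_3-t_4$. Inserting $\phi_i=t_is_i$ in Eq. (14) gives

$$
A_Ps_1=\frac Jw+\sigma\Bigl(t_2-\frac1{3w}\Bigr),\qquad
A_Vs_3=\frac Jw+\sigma\Bigl(t_4-\frac1{3w}\Bigr). \tag{16}
$$

Subtracting these equations removes $J$. We use the difference to eliminate $s_3$ from the first of Eqs. (15), and find

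$$
4\sigma=d\,(Y\sigma+Cs_1), \tag{17}
$$

with

$$
\epsilon=\frac{3(t_3-t_4)}{A_V},\qquad Y=t_2+3t_4+\epsilon\,(t_2-t_4),\qquad C=t_2-t_1-\epsilon A_P. \tag{18}
$$

The singlet coupling $d'$ does not appear in Eq. (17).

The constant $d$ controls the octet $1^{+-}$ sector, where $U=d\,P_{j=0}$. A state bound by $B_Z$ below the $\mathtt{PV}$ threshold exists when

$$
\frac2d=t(B_Z)+t(B_Z+\Delta). \tag{19}
$$

With our thresholds, this equation applies equally to the isovector $\bar D^*D$ triplet and to the four strange states. We call these seven states an octet, since the eighth member mixes with the singlet.

### B. Zero width

**Result 2.** *Let $g$ and $h\ge0$ be arbitrary, and let $R_X\ge0.2$. Suppose that there is a pole with $\Gamma=0$ and $0\le B<204$ MeV, at which $\operatorname{Im}t_1\neq0$. Then the $1^{+-}$ octet is bound, with $B_Z>B$.*

The condition $\operatorname{Im}t_1\ne0$ says only that the regulator does not switch off the open channel.

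Since $U$ is Hermitian, $\phi^\dagger s$ is real in the orthonormal basis. Only $t_1$ is complex, so $s_1=0$. We show next that $A_V>0$ and $0<\epsilon\le1$. Both follow from

$$
\frac1w\ge5t_3-2t_4. \tag{20}
$$

By Eq. (2), the right side decreases with $B$, so it suffices to take $B=0$. The condition $R_X\ge0.2$ gives $t(0)\ge1.5\,t(8.2)$. Put $y=\omega+80$ in Eq. (2). Then $1/w-5t_3+2t_4$ is at least the integral over $d\rho$ of

$$
\frac{2.5}{y-71.8}+\frac1{y+128}+\frac2{y+204}-\frac5y .
$$

By convexity of $1/y$, this is at least

$$
\frac{2.5}{y-71}+\frac3{y+179}-\frac5y=\frac{y^2-611y+127090}{2y(y-71)(y+179)}.
$$

The numerator has a negative discriminant and $y\ge80$, which proves Eq. (20).

If $\sigma$ vanished, Eq. (16) would give $J=s_3=0$, and the solution would be trivial. Thus Eq. (17) gives

$$
0<\frac4d=Y\le2t(B)+2t(B+2\Delta)<2t(B)+2t(B+\Delta). \tag{21}
$$

The right side of Eq. (19) decreases continuously to zero. It therefore has a solution with $B_Z>B$, which proves Result 2.

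The relation $4/d=Y$ predicts $B_Z$ with no free parameter once $t$ is specified. Table I evaluates it for the four inputs of Ref. [2].

**Table I.** The octet binding energy for a zero-width $\bar D_sD_s$ state in the cutoff-independent theory, with $u=4$ ($R_X=0.26$).

| $B$ (MeV) | 2.4 | 6.2 | 8.2 | 12.9 |
|---|---|---|---|---|
| $4/d$ (MeV$^{-1/2}$) | 0.369 | 0.332 | 0.320 | 0.299 |
| $B_Z$ (MeV) | 16 | 28 | 34 | 46 |

### C. Finite width

An exactly vanishing width is a fine-tuning, so we now remove it. We use only that $d'$ is real, and assume $A_P,A_V\ne0$.

By Eq. (15), $J^*[2\phi_1+\phi_2+3(2\phi_3+\phi_4)]$ is real. By Eq. (14), the bracket equals $(s_1+3s_3+\frac43\sigma-4J)/w$. Equation (16) gives

$$
s_1+3s_3+\frac43\sigma=\frac Jw\Bigl(\frac1{A_P}+\frac3{A_V}\Bigr)+\frac{2\sigma C}{3A_P}.
$$

Multiplying by $J^*$ and taking the imaginary part, we obtain

$$
N\Bigl|\frac J{wA_P}\Bigr|\le\frac23|\sigma C|,\qquad
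N\equiv\operatorname{Im}(2t_1+t_2)-3\Bigl|\frac{A_P}{A_V}\Bigr|^2\operatorname{Im}A_V. \tag{22}
$$

If $N>0$, a nontrivial solution must have $\sigma\ne0$, and hence $d\ne0$. Equations (16), (17) and (22) then give

$$
\Bigl|\frac4d-Y\Bigr|\le\mathcal R\equiv|C|\Bigl(|\alpha|+\frac{2|C|}{3N}\Bigr),\qquad \alpha=\frac{3t_2-1/w}{3A_P}. \tag{23}
$$

This inequality holds for any regulator and any singlet coupling. It confines the octet coupling to an interval fixed by $X(3872)$ and the complex pole position.

LHCb finds $B\simeq12.9$ MeV and $\Gamma=17.4\pm5.2$ MeV for $\chi_{c0}(3930)$ [4]. Part of that width may come from channels outside the theory, so we allow all smaller widths too.

**Result 3.** *In the cutoff-independent theory, any pole with $11\le B\le17$ MeV and $0\le\Gamma\le24$ MeV implies $d>2u$. There is then a bound $1^{+-}$ $\mathtt{PV}$ octet. There are also $1^{+-}$ and $0^{++}$ $\mathtt{VV}$ octets, with poles on the sheet reached just below their thresholds.*

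The Appendix shows that, everywhere in this window, $N>0$ and

$$
0<\operatorname{Re}Y-\mathcal R,\qquad \operatorname{Re}Y+\mathcal R<\frac2u. \tag{24}
$$

Equation (23) therefore gives $d>2u$. Since $2/d<1/u=t(0)$, Eq. (19) has a solution with $B_Z>0$.

Each $\mathtt{VV}$ octet is a two-channel problem. Its diagonal entries are $a=(1-\theta)d-u$ and $b=\theta d-u$, with $\theta=\frac12$ for $1^{+-}$ and $\theta=\frac34$ for $0^{++}$. Thus $b>0$ and $b\ge a$. A null vector $(p,q)$ on $L$ would satisfy both $|p|<|q|$ and $b|q|^2=a|p|^2$, as in Sec. III B with $\tau=0$. This is impossible for any $c$, so the counting of Sec. III A gives a pole. This proves Result 3.

Equation (23) also restricts the width, because $d$ is real. At the LHCb central values and $u=4$, it has $Y=0.291-0.028\,i$ and $\mathcal R=0.022$. Since $|\operatorname{Im}Y|>\mathcal R$, no values of $d$ and $d'$ reproduce that pole.

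## V. Summary and Discussion

We have derived the consequences of the two prerequisites of Ref. [2] without neglecting any transition among the $S$-wave $\bar D_{(s)}^{(*)}D_{(s)}^{(*)}$ channels. If $\bar D_sD_s$ binds in isolation and $m_0^2\le23$ MeV, all three hidden-strange partners survive as poles. If the coupled amplitude has a narrow pole at the $\chi_{c0}(3930)$ mass, the same three quantum numbers occur as flavor octets. This adds 21 states with isospin or strangeness, for any singlet coupling. At zero width, the lowest $1^{+-}$ octet follows for any regulator and any flavor- and spin-blind background force.

The bound on $m_0$ in Result 1 is sufficient, and we do not claim that it is optimal. Some bound is expected. The couplings fitted in Ref. [9] have a $j=0$ transition about seven times the $j=1$ transition, and there the hidden-strange poles are virtual-like. For the $\mathtt{VV}$ states we have proved existence and the Riemann sheet, but not the mass or the width.

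The charged states give a direct experimental test. Table I places a $1^{+-}$ isovector at about 3830–3860 MeV, to be sought in $J/\psi\pi$. Analyses of $Z_c(3900)$ instead find a resonance or a virtual state, and no bound solution [15,16]. If no such bound state exists, Result 3 excludes $\chi_{c0}(3930)$ as a $\bar D_sD_s$ bound state of the cutoff-independent symmetric theory. Result 2 likewise shows that the bound scenario of Ref. [6], which uses a virtual $Z_c$, cannot remain a zero-width state once the channels are coupled.

This conclusion agrees with the virtual-like pole of Ref. [9] and with the absence of a near-threshold scalar pole in the lattice study [17]. It does not conflict with Refs. [8,10], which break SU(3)$_F$ in the transition potential and in the subtraction constants.

The results are exact for Eq. (1), not for QCD. We have omitted pion exchange, bare charmonia, hidden-charm decay channels, reduced-mass differences and symmetry breaking in the couplings. The coupled channels involve momenta of 500–1000 MeV, where range corrections can be sizable. Result 2 and Eq. (23) allow for such corrections through $g$ and $h$, but the numerical windows of Results 1 and 3 do not. In particular, a very soft regulator suppresses $\operatorname{Im}t_1$ and can make $N$ negative. Equation (23) then places no constraint on a pole of small nonzero width.

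## Appendix: Estimates in the $\chi_{c0}(3930)$ window

Let $11\le B\le17$ and $0\le\eta=\Gamma/2\le12$. Put $e=3(t_3-t_4)$ and $\ell=A_P/A_V$, so that $\epsilon=e/A_V$ and $C=t_2-t_1-e\ell$. We divide $3\le u\le5$ into three intervals. The first nine rows of Table II follow from four facts.

1. We have $t_1=1/(u-k''-ik')$, with $13.674\le k'\le13.9$ and $0\le k''\le0.439$.

2. Write $\sqrt z=\xi+i\nu$. Then $\sqrt{11}\le\xi\le4.348$ and $0\le\nu\le1.625$. The quantity $-\operatorname{Im}t_2=\nu/[(u+\sqrt{B+\nu^2})^2+\nu^2]$ decreases with $B$ and increases with $\nu$ in this range.

3. For real $X\ge91$, Eq. (2) gives
$$0.982\,t(X)\le\operatorname{Re}t(X+i\eta)\le t(X),\qquad 0\le-\operatorname{Im}t(X+i\eta)\le12\,|t'(X)|.$$
Applied to the difference $t_3-t_4$, it gives
$$0.975\cdot3\,[t(97)-t(301)]\le\operatorname{Re}e\le|e|\le3\,[t(91)-t(295)],\qquad 0\le-\operatorname{Im}e\le36\,|t'(91)|.$$

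4. Each $t(X)$, and each difference $t(X_1)-t(X_2)$ with $X_1<X_2$, decreases with $u$. By Eq. (5), the bounds on $\operatorname{Re}A_V$ are positive combinations of such terms. They are therefore evaluated at the ends of each interval.

The next six rows follow by interval arithmetic from Eqs. (18), (22) and (23), using

$$
A_P=\operatorname{Re}A_V+\operatorname{Re}(2t_3+t_4)-2t_1-t_2 .
$$

The last two rows use $|\epsilon|\le\bar\epsilon\equiv\max|e|/\min\operatorname{Re}A_V$ and $|t_2-t_4|\le T\equiv t(11)-t(295)$. These give

$$
\operatorname{Re}(t_2+3t_4)-\bar\epsilon\,T\le\operatorname{Re}Y\le4\,t(295)+(1+\bar\epsilon)\,T .
$$

The resulting lower bound on $2/u-\operatorname{Re}Y$ decreases with $u$, since $u\,t(11)<0.61$ and $u\,t(295)<0.23$. We evaluate it at the upper end of each interval.

**Table II.** Bounds valid throughout the window, rounded outward. The quantities $\ell$ and $\alpha$ are dimensionless. All others are in units of $10^{-3}$ MeV$^{-1/2}$.

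| | $3\le u\le3.7$ | $3.7\le u\le4.4$ | $4.4\le u\le5$ |
|---|---|---|---|
| $\operatorname{Re}t_1$ | [12.8, 18.5] | [15.9, 21.4] | [18.9, 23.6] |
| $\operatorname{Im}t_1$ | [67.1, 70.7] | [65.3, 69.2] | [63.6, 67.5] |
| $\operatorname{Re}t_2$ | [119.3, 158.4] | [110.4, 142.6] | [103.8, 129.6] |
| $-\operatorname{Im}t_2$ | [0, 34.3] | [0, 28.4] | [0, 23.9] |
| $\operatorname{Re}(2t_3+t_4)$ | [191.6, 209.1] | [182.9, 199.0] | [176.2, 189.9] |
| $\operatorname{Re}A_V$ | [278.8, 360.2] | [228.2, 286.2] | [196.0, 235.1] |
| $\operatorname{Im}A_V$ | [0, 8.9] | [0, 8.0] | [0, 7.3] |
| $\operatorname{Re}e$ and $\lvert e\rvert$ | [76.9, 90.6] | [70.7, 82.9] | [66.1, 76.2] |
| $-\operatorname{Im}e$ | [0, 12.1] | [0, 10.8] | [0, 9.8] |
| $\operatorname{Re}\ell$ | [0.96, 1.25] | [0.96, 1.25] | [0.96, 1.25] |
| $-\operatorname{Im}\ell$ | [0.27, 0.55] | [0.35, 0.66] | [0.43, 0.74] |
| $\lvert C\rvert\le$ | 116 | 99 | 84 |
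| $N\ge$ | 50 | 54 | 57 |
| $\lvert\alpha\rvert\le$ | 0.26 | 0.23 | 0.20 |
| $\mathcal R\le$ | **210** | **144** | **100** |
| $\operatorname{Re}Y\ge$ | 223 | 211 | 203 |
| $2/u-\operatorname{Re}Y\ge$ | 223 | 155 | 115 |

In every column $N>0$, and the last two rows exceed $\mathcal R$. This proves Eq. (24).
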